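\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem \ref{T:main}}
\newtheorem*{areathm}{Theorem \ref{T:area}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\bd}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Graphs with an excluded fat minor]
{Growth and isoperimetric profile of graphs with an excluded fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a doubling graph which excludes some finite graph as a fat
minor, every ball $B(v,n)$ lies in a domain whose boundary is contained in
$B(v,2n)$ and has $O(n)$ vertices. Benjamini and Papasoglu proved this for
planar graphs. If an ordinary minor is excluded we need no doubling
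assumption: the width of an annulus times the size of its smallest cut is
bounded by a multiple of the sum of the squared radii of any sufficiently
fine cover by balls.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a connected, locally finite, simple graph with path
metric $d$. We write $B(v,r)$ for the set of vertices within distance $r$ of
$v$, and $V(v,r)$ for its cardinality. A \emph{domain} is a finite connected
set of vertices. The \emph{boundary} $\bd\Omega$ of a set $\Omega$ consists
of the vertices outside $\Omega$ that are adjacent to it.

\begin{Def}
Given an integer $\lambda\geq 2$, call $\Gamma$ \emph{$\lambda$-doubling} if
for every real $r>0$ each ball of radius $2r$ can be covered by $\lambda$
balls of radius $r$. We put $\delta=\log_2\lambda$, and we call $\Gamma$
\emph{doubling} if it is $\lambda$-doubling for some $\lambda$.
\end{Def}

This is weaker than the condition $V(a,2n)\leq CV(b,n)$, for all $a,b,n$,
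used in \cite{BP}. Indeed, that condition bounds the degrees, which takes care
of $r<2$. For $r\geq2$ it shows that at most $C^4$ disjoint balls of radius
$\lfloor r/2\rfloor$ have their centers in $B(v,2r)$.

\begin{Def}
Let $k\geq1$ and $h\geq 3$ be integers. A \emph{$k$-fat $K_h$ minor} of
$\Gamma$ consists of connected sets $W_1,\dots,W_h$ and, for all $i<j$, a
path $P_{ij}$ from $W_i$ to $W_j$. Any two of these sets and paths are required
to be at distance at least $k$, except that $P_{ij}$ meets $W_i$ and $W_j$.
We say that $\Gamma$ \emph{excludes a fat minor} if for some $k$ and $h$ it
has no $k$-fat $K_h$ minor.
\end{Def}

Excluding a fat minor is invariant under quasi-isometries, see \cite{GP}. A
$1$-fat $K_h$ minor gives an ordinary $K_h$ minor, and a $2$-fat one contains
every graph on $h$ vertices as an induced minor. So the class includes planar
graphs, graphs of bounded genus, all graphs with an excluded finite minor or
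induced minor, and everything quasi-isometric to these.

We prove:

\begin{mainthm}
If $\Gamma$ is doubling and excludes a fat minor, then there is $\alpha$ with
the following property. For each vertex $v$ and each integer $n\geq1$, some
domain $\Omega\supset B(v,n)$ satisfies $\bd\Omega\subset B(v,2n)$ and
$|\bd\Omega|\leq\alpha n$.
\end{mainthm}

For planar graphs this is the theorem of Benjamini and Papasoglu \cite{BP},
which followed work of Krikun \cite{Kr} on the uniform infinite planar
triangulation. Their proof builds a short closed curve and uses winding numbers.
It is local, in that only the balls near $v$ matter (see \cite{EL2}, and
\cite{Le} for an application to random walks). Ebrahimnejad and Lee settled
several of the questions raised in \cite{BP}, see \cite{EL1}. They also showed
\cite{EL2} that the proposed extension to higher dimensions is false: sphere
packings in $\mathbb R^3$ of uniform polynomial growth may require cuts of size
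$n^s$, with $s$ arbitrarily large. As far as we know, Theorem \ref{T:main} is new
already for graphs with no $K_6$ minor. There are separator theorems for graphs
with an excluded minor \cite{AST} or fat minor \cite{BLPP}, but they give
balanced cuts, of size roughly the square root of the volume. The cuts above
surround a prescribed ball, and are linear in its radius whatever the degree of
growth.
\medskip

For ordinary minors we can dispense with doubling, and even with a bound on the
degrees. Let $\mu(h)$ be the least number $\mu\geq1$ such that every finite
simple graph $F$ with no $K_h$ minor has at most $\mu|F|$ edges, where $|F|$ is
the number of vertices. By theorems of Kostochka \cite{Ko} and Thomason
\cite{T}, $\mu(h)=O(h\sqrt{\log h})$.

\begin{areathm}
Suppose that $\Gamma$ has no $K_h$ minor, and let $\mu=\mu(h)$. Let the annulus
$A=B(v,n+w)\setminus B(v,n)$ be covered by balls of integer radii
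$r_1,\dots,r_N$, where $r_i+1\leq w/(48\mu)$ for all $i$. Then some domain
$\Omega\supset B(v,n)$ satisfies $\bd\Omega\subset A$ and
$$|\bd\Omega|\leq\frac{48\mu}{w}\sum_{i=1}^N(r_i+1)^2 .$$
\end{areathm}

This is a length--area inequality in the spirit of Besicovitch, with the
squared radii playing the part of area. The dependence on $h$ is optimal up to
the factor $\sqrt{\log h}$, both in the hypothesis and in the conclusion.
\medskip

Both theorems bound the isoperimetric profile in terms of the growth.

\begin{Def}
The \emph{isoperimetric profile} of an infinite graph $\Gamma$ is
$$I_\Gamma(m)=\min\{|\bd\Omega| : m\leq|\Omega|<\infty\}.$$
We also set $V(n)=\min_v V(v,n)$.
\end{Def}

\begin{Cor}\label{C:profile}
Let $\Gamma$ be infinite.

{\rm (a)} If $\Gamma$ is doubling and excludes a fat minor, then there is
$\alpha$ such that $I_\Gamma(V(v,n))\leq\alpha n$ for all $v$ and all $n\geq1$.

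{\rm (b)} If $\Gamma$ has no $K_h$ minor and $V(n)$ is bounded by a polynomial,
then there is $\alpha$ such that $I_\Gamma(V(n))\leq\alpha n$ for infinitely
many $n$.
\end{Cor}

For instance, suppose that a doubling graph satisfies $V(v,n)\geq cn^D$ and
$I_\Gamma(m)\geq cm^\beta$, where $c,D>0$ and $\beta>1/D$. By (a) it has
$k$-fat $K_h$ minors for all $k$ and $h$.

\subsection{Idea of the proof}

With no embedding at hand, we bound the number $M$ of disjoint paths across the
annulus and obtain the cut from Menger's theorem. Split the annulus into a
bounded number of cells whose radius $r$ is a small multiple of $n$. Each path
visits many cells. Whenever it visits one, join it by a geodesic to the center
of that cell. Such a geodesic runs into at most $r$ other paths. So if we keep
each path with probability about $1/r$, a definite proportion of the geodesics
to the surviving paths are unobstructed. The surviving paths, the cells and
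these geodesics form a bipartite minor. If $M$ is much larger than $r$, this minor
has large average degree, and hence contains $K_h$. The sampling is the method of
Clarkson and Shor \cite{CS}; see \cite{BC} for a related construction of minors
from balls.

To make the minor fat we need paths that are far apart. In general Menger's
theorem has no such version \cite{NSS}, even for graphs that exclude a fat minor
\cite{AD}. It does have one for graphs with an excluded minor \cite{Li} (see
also \cite{BPP}), and we prove one for doubling graphs, with linear bounds. For
this we cover the graph by connected sets of controlled size, any two of which
either meet or are far apart. We take the idea of such covers from Mackay's
construction of quasi-arcs \cite{M}. Non-adjacent paths in the intersection graph
of the cover give distant paths in $\Gamma$, and non-adjacent paths are provided by
the induced Menger theorem of \cite{GKL,HNST}.

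\section{Growth and profile}

\begin{Def}
For integers $n\geq0$ and $w\geq1$ put $A(v,n,w)=B(v,n+w)\setminus B(v,n)$. The
\emph{levels} of this annulus are the $w$ spheres of radii $n+1,\dots,n+w$ about
$v$. A \emph{crossing} is a path of $\Gamma$ from the first level to the last
one. It is \emph{inner} if it stays in the annulus.
\end{Def}

A crossing visits all $w$ levels, while a ball of radius $r$ meets at most
$2r+1$ of them.

Suppose that a set $X$ meets every inner crossing of $A=A(v,n,w)$, and let
$\Omega$ be the component of $\Gamma-(X\cap A)$ containing $B(v,n)$. Any path
from $v$ to the last level contains an inner crossing, so $\Omega$ is finite.
Thus $\Omega$ is a domain with
\begin{equation}\label{E:domain}
B(v,n)\subset\Omega,\qquad \bd\Omega\subset X\cap A .
\end{equation}

Call a set \emph{$r$-separated} if its points are at pairwise distance greater
than $r$. A maximal $r$-separated subset of a set $Y$ is an \emph{$r$-net} of
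$Y$; the balls of radius $r$ about its points cover $Y$. If $\Gamma$ is
$\lambda$-doubling and $t\geq1$, then a ball of radius $tr$ is covered by
$\lambda^{\lceil\log_2t\rceil+1}$ balls of radius $r/2$. Hence
\begin{equation}\label{E:pack}
|Z|\leq\lambda^2t^\delta\quad\text{for every $r$-separated }Z\subset B(v,tr).
\end{equation}
For $t=4$ the bound is $\lambda^4$.

Besides Menger's theorem and the bound on $\mu(h)$, we use one result from the
literature. It is due independently to Gartland, Korhonen and Lokshtanov
\cite{GKL} and to Hendrey, Norin, Steiner and Turcotte \cite{HNST}.

\begin{Thm}[\cite{GKL,HNST}]\label{T:induced}
For every $\Delta$ there is $f(\Delta)$ with the following property. Let $H$ be
a finite graph of maximum degree at most $\Delta$, let $H_1,H_2$ be sets of
vertices of $H$, and let $m\geq1$. Then either there are $m$ disjoint paths from
$H_1$ to $H_2$ with no edge between any two of them, or some set of at most
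$f(\Delta)m$ vertices meets all paths from $H_1$ to $H_2$.
\end{Thm}

We begin with the counting lemma on which both theorems rest. A set $Q$ of
vertices is an \emph{$r$-cell} if it has a vertex $c_Q$ to which every vertex
of $Q$ is joined by a geodesic of $\Gamma$ that lies in $Q$ and has length at most
$r$. Balls of radius $r$ are $r$-cells.

\begin{Lem}\label{L:count}
Assume one of the following:

{\rm (i)} $\Gamma$ has no $K_h$ minor, $k=1$ and $\mu=\mu(h)$;

{\rm (ii)} $\Gamma$ has no $k$-fat $K_h$ minor and $\mu=\mu(h^2)$.

\noindent
Let $\cP$ be a finite family of paths at pairwise distance at least $3k-2$, and
let $\cQ$ be a finite family of $r$-cells at pairwise distance at least $k$. Then
the number $J$ of pairs $(P,Q)\in\cP\times\cQ$ with $P\cap Q\neq\emptyset$
satisfies
$$J\leq3\mu\Big(|\cP|+\Big(\frac rk+1\Big)|\cQ|\Big).$$
\end{Lem}

\begin{proof}
For each intersecting pair fix a geodesic $\gamma(P,Q)\subset Q$ of length at most
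$r$ which starts at $c_Q$ and meets $P$ exactly in its last vertex. Say that
$P'\in\cP$ \emph{blocks} the pair $(P,Q)$ if $P'\neq P$ and
$d(P',\gamma(P,Q))<k$.

For $P$, and for each path blocking $(P,Q)$, mark a vertex of $\gamma(P,Q)$ within
distance $k-1$ of that path. The marks of different paths are at distance at
least $(3k-2)-2(k-1)=k$. So at most $b=\lfloor r/k\rfloor$ paths block the pair.

Select the members of $\cP$ independently, each with probability $p=1/(b+1)$,
and let $\cP'$ be the selected family. Let $F$ be the bipartite graph on
$\cP'\sqcup\cQ$ in which $PQ$ is an edge if $P$ meets $Q$ and no member of $\cP'$
blocks $(P,Q)$. An intersecting pair becomes an edge with probability at least
$p(1-p)^b\geq p/3$. We claim that, for every outcome,
\begin{equation}\label{E:sparse}
F\text{ has at most }\mu(|\cP'|+|\cQ|)\text{ edges.}
\end{equation}
Taking expectations then gives $pJ/3\leq\mu(p|\cP|+|\cQ|)$, which implies the
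lemma.

Consider case (i). Let $F_0$ be obtained from $F$ by deleting the cells of degree
at most $1$. If $c_Q$ lies on a selected path, then that path blocks all other
pairs involving $Q$, and $Q$ is deleted. For a remaining cell $Q$, let $T_Q$ be the
union, over the edges $PQ$ of $F$, of the geodesics $\gamma(P,Q)$ with their
last vertices removed. Then $T_Q$ is a connected subset of $Q$ containing $c_Q$.
It misses every selected path, and it is adjacent to $P$ whenever $PQ$ is an edge.
Contracting the sets $T_Q$ and the selected paths shows that $F_0$ is a minor of
$\Gamma$. Hence $F_0$ has at most $\mu|F_0|$ edges. Each deleted cell carried at
most one edge and $\mu\geq1$, so \eqref{E:sparse} holds.

Consider now case (ii), and suppose that \eqref{E:sparse} fails. Then $F$ has a
$K_{h^2}$ minor. Since $h+\binom h2\leq h^2$, there are disjoint subtrees $S_i$
$(1\leq i\leq h)$ and $S_{ij}$ $(1\leq i<j\leq h)$ of $F$ such that each $S_{ij}$
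is joined by an edge to $S_i$ and by an edge to $S_j$. Let $F'$ be the subgraph made
of these trees and these joining edges, and of no other edges. It has no
isolated vertex.

Represent each vertex of $F'$ by a connected subset of $\Gamma$. A path $P$
represents itself, and a cell $Q$ is represented by the union of the geodesics
$\gamma(P,Q)$ over the edges $PQ$ of $F'$. Adjacent vertices of $F'$ have
intersecting representatives. Distinct non-adjacent vertices have representatives
at distance at least $k$. For two paths or two cells this holds by hypothesis.
For a path $P'$ and a cell $Q$, note that each geodesic $\gamma(P,Q)$ in the
representative of $Q$ has $P\neq P'$, and that the selected path $P'$ does not
block $(P,Q)$.

Let $W_i$ and $W_{ij}$ be the unions of the representatives of the vertices of $S_i$
and of $S_{ij}$, respectively. These sets are connected, $W_{ij}$ meets $W_i$ and
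$W_j$, and all other pairs of them are at distance at least $k$. Choosing a path
from $W_i$ to $W_j$ inside each $W_{ij}$, we obtain a $k$-fat $K_h$ minor. This
contradiction proves \eqref{E:sparse}.
\end{proof}

Next we produce the distant paths needed in case (ii). The following lemma is a
discrete variant of the cover used in \cite{M}.

\begin{Lem}\label{L:cover}
Let $\Gamma$ be $\lambda$-doubling, let $Y$ be a finite set of vertices and let
$s\geq1$ be an integer. Then $Y$ is covered by connected sets $U_1,\dots,U_q$
of $\Gamma$ such that:

{\rm 1)} each $U_i$ lies in a ball of radius $2\lambda^4s$;

{\rm 2)} each $U_i$ meets fewer than $\lambda^4$ of the others;

{\rm 3)} if $U_i\cap U_j=\emptyset$, then $d(U_i,U_j)>s$.
\end{Lem}

\begin{proof}
Put $\rho=\lambda^4s$ and let $x_1,\dots,x_q$ be a $\rho$-net of $Y$. We construct
the sets in order, so that $B(x_i,\rho)\subset U_i\subset B(x_i,2\rho)$. By
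\eqref{E:pack}, fewer than $\lambda^4$ indices $j\neq i$ satisfy
$d(x_i,x_j)\leq4\rho$. Hence these inclusions imply 1) and 2), and also that the
sets cover $Y$.

Suppose that $U_1,\dots,U_{i-1}$ have been defined, and start with
$U=B(x_i,\rho)$. As long as some $j<i$ satisfies $0<d(U,U_j)\leq s$, add to $U$ a
shortest path from $U$ to this $U_j$. After $t$ steps $U$ is connected, lies in
$B(x_i,\rho+ts)$, and meets at least $t$ of the earlier sets. If $t$ reached
$\lambda^4$, then $B(x_i,2\rho)$ would meet $\lambda^4$ earlier sets, and their
centers would all be within $4\rho$ of $x_i$. This is impossible. So the process
stops with $U\subset B(x_i,2\rho)$, and we set $U_i=U$. The stopping rule gives 3)
for all $j<i$.
\end{proof}

\begin{Prop}\label{P:menger}
For every $\lambda$ there is $c_1$ with the following property. Let $\Gamma$ be
$\lambda$-doubling, let $Y$ be a finite set of vertices, let $Y_1,Y_2\subset Y$,
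and let $k,m\geq1$ be integers. Then either $\Gamma$ contains $m$ paths from $Y_1$
to $Y_2$ at pairwise distance greater than $3k$, or a union of at most $c_1m$ balls
of radius $k$ meets every path from $Y_1$ to $Y_2$ contained in $Y$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{L:cover} with $s=3k$. Let $H$ be the graph on $\{1,\dots,q\}$ in
which distinct $i,j$ are adjacent if $U_i$ meets $U_j$. Its degrees are less than
$\lambda^4$. Let $H_1$ and $H_2$ be the sets of those $i$ for which $U_i$ meets
$Y_1$ and $Y_2$, respectively. We apply Theorem \ref{T:induced}.

Suppose first that $H$ has $m$ disjoint, pairwise non-adjacent paths from $H_1$ to
$H_2$. The union of the sets $U_i$ along one of them is connected and meets $Y_1$
and $Y_2$, so it contains a path from $Y_1$ to $Y_2$. By property 3) these $m$
unions are at pairwise distance greater than $3k$.

Otherwise a set $E$ of at most $f(\lambda^4)m$ indices meets all paths of $H$ from
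$H_1$ to $H_2$. Given a path $y_0,\dots,y_l$ in $Y$ from $Y_1$ to $Y_2$, choose
indices $i_t$ with $y_t\in U_{i_t}$. Consecutive sets $U_{i_t}$ are within distance
$1$ of each other, so by 3) they meet. Thus consecutive indices are equal or
adjacent in $H$, and one of them belongs to $E$. It follows that
$\bigcup_{i\in E}U_i$ meets the given path. By 1) and \eqref{E:pack}, each $U_i$ is
covered by $\lambda^2(6\lambda^4)^\delta$ balls of radius $k$.
\end{proof}

We can now prove a quantitative form of the main theorem. Note that its constant
does not depend on $k$.

\begin{Thm}\label{T:scale}
For all $\lambda$ and $h$ there is $c$ with the following property. Let $\Gamma$
be $\lambda$-doubling with no $k$-fat $K_h$ minor, let $v$ be a vertex, and let
$k\leq w\leq n$ be integers. Then there is a domain $\Omega\supset B(v,n)$ whose
boundary lies in $B(v,n+w)$ and is covered by at most
$$c\,\frac wk\Big(\frac nw\Big)^{\delta}$$
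balls of radius $k$.
\end{Thm}

\begin{proof}
Put $\mu=\mu(h^2)$, $L=18\lambda^4\mu$ and $A=A(v,n,w)$.

If $w<Lk$, take $\Omega=B(v,n)$. Its boundary lies in
$B(v,n+w)\subset B(v,2n)$. By \eqref{E:pack} the latter ball is covered by
$\lambda^2(2n/k)^\delta\leq\lambda^2(2L)^\delta(n/w)^\delta$ balls of radius $k$,
which suffices since $w\geq k$.

Assume now that $w\geq Lk$, and put $r=\lfloor w/L\rfloor$. Then $r\geq k$ and
$r\geq w/(2L)$. Let $Z$ be an $r$-net of $A$. By \eqref{E:pack},
$$|Z|\leq\lambda^2(2n/r)^\delta\leq\lambda^2(4L)^\delta(n/w)^\delta .$$
Each point of $Z$ has fewer than $\lambda^4$ others within distance $4r$. So we can
color $Z$ greedily with $\lambda^4$ colors so that each color class is
$4r$-separated. The balls $B(z,r)$ of one color are then $r$-cells at pairwise
distance greater than $2r\geq k$.

Let $\cP$ be a family of $M$ crossings of $A$ at pairwise distance greater than
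$3k$. The balls $B(z,r)$, $z\in Z$, cover $A$, so each crossing meets at least
$$\frac{w}{2r+1}\geq\frac{w}{3r}\geq\frac L3=6\lambda^4\mu$$
of them. Apply Lemma \ref{L:count}(ii) to $\cP$ and to each color class, and add up
the results. Since $r/k+1\leq2r/k$, we get
$$6\lambda^4\mu M\leq3\lambda^4\mu M+6\mu\,\frac rk\,|Z| .$$
Therefore $M\leq r|Z|/k\leq M_0$, where
$$M_0=\lambda^2(4L)^\delta\,\frac wk\Big(\frac nw\Big)^\delta\geq1 .$$

Now apply Proposition \ref{P:menger} with $Y=A$, with $Y_1,Y_2$ the first and last
levels, and with $m=\lfloor M_0\rfloor+1\leq2M_0$. We have just ruled out the first
alternative. So a union $X$ of at most $2c_1M_0$ balls of radius $k$ meets every
inner crossing, and \eqref{E:domain} gives the required domain.
\end{proof}

\begin{Thm}\label{T:main}
If $\Gamma$ is doubling and excludes a fat minor, then there is $\alpha$ with
the following property. For each vertex $v$ and each integer $n\geq1$, some
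domain $\Omega\supset B(v,n)$ satisfies $\bd\Omega\subset B(v,2n)$ and
$|\bd\Omega|\leq\alpha n$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be $\lambda$-doubling with no $k$-fat $K_h$ minor. By \eqref{E:pack}
with $r=1/2$, a ball of radius $k$ has at most $\lambda^3k^\delta$ vertices. If
$n\geq k$, Theorem \ref{T:scale} with $w=n$ gives a domain with
$|\bd\Omega|\leq c\lambda^3k^{\delta-1}n$. If $n<k$, take $\Omega=B(v,n)$, whose
boundary lies in $B(v,k)$ and in $B(v,2n)$.
\end{proof}

We turn to ordinary minors, where Menger's theorem itself is enough.

\begin{Thm}\label{T:area}
Suppose that $\Gamma$ has no $K_h$ minor, and let $\mu=\mu(h)$. Let the annulus
$A=A(v,n,w)$ be covered by balls of integer radii $r_1,\dots,r_N$, where
$r_i+1\leq w/(48\mu)$ for all $i$. Then some domain $\Omega\supset B(v,n)$ satisfies
$\bd\Omega\subset A$ and
$$|\bd\Omega|\leq\frac{48\mu}{w}\sum_{i=1}^N(r_i+1)^2 .$$
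\end{Thm}

\begin{proof}
Let $c_i$ be the center of the $i$-th ball, and put $g_i(x)=d(x,c_i)-r_i$. Assign
each vertex $x$ in the union of the balls to the least index $i$ that minimizes
$g_i(x)$, and let $Q_i$ be the set of vertices assigned to $i$. These sets are
disjoint, they cover $A$, and $Q_i\subset B(c_i,r_i)$. If $x\in Q_i$ and $y$ is on a
geodesic from $c_i$ to $x$, then for all $j$
$$g_j(y)\geq g_j(x)-d(x,y)\geq g_i(x)-d(x,y)=g_i(y),$$
and the second inequality is strict when $j<i$. So $y\in Q_i$. Thus each nonempty
$Q_i$ is an $r_i$-cell.

Let $\cQ_t$ be the family of nonempty cells $Q_i$ with $2^t\leq r_i+1<2^{t+1}$. The
sums below run over those $t\geq0$ for which $\cQ_t\neq\emptyset$. By the hypothesis
on the radii, $\sum_t2^t\leq w/(24\mu)$.

Let $\cP$ be a largest family of disjoint inner crossings, and put $M=|\cP|$. Let
$J_t$ be the number of intersecting pairs in $\cP\times\cQ_t$. Lemma
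\ref{L:count}(i), with $r=2^{t+1}-1$, gives
$$J_t\leq3\mu\,(M+2^{t+1}|\cQ_t|).$$
Each crossing visits $w$ levels, and a cell of $\cQ_t$ meets at most $2^{t+2}$
levels. Hence
\begin{align*}
Mw\leq\sum_t2^{t+2}J_t
&\leq12\mu M\sum_t2^t+24\mu\sum_t4^t|\cQ_t|\\
&\leq\frac{Mw}{2}+24\mu\sum_{i=1}^N(r_i+1)^2 .
\end{align*}
So $M\leq(48\mu/w)\sum_i(r_i+1)^2$. By Menger's theorem in the finite graph spanned
by $A$, some set $X$ of $M$ vertices meets all inner crossings. We conclude by
\eqref{E:domain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:profile}]
Part (a) is immediate from Theorem \ref{T:main}.

For (b), put $t=\lceil144\mu(h)\rceil$. Given an integer $s\geq1$, let $n=ts$ and
choose $v$ with $V(v,3n)=V(3n)$. Let $Z$ be a $2s$-net of $A(v,n,n)$. The balls
$B(z,s)$, $z\in Z$, are disjoint and lie in $B(v,3n)$, so $|Z|\leq V(3ts)/V(s)$.
Since $2s+1\leq3s\leq n/(48\mu(h))$, Theorem \ref{T:area} applies to the balls
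$B(z,2s)$. It gives a domain containing $B(v,n)$ with at most $3s|Z|$ boundary
vertices. Therefore
$$I_\Gamma(V(n))\leq n\,\frac{V(3ts)}{V(s)} .$$
If $V(n)=O(n^D)$, then $V(3ts)\leq(3t)^{D+1}V(s)$ for infinitely many powers $s$ of
$3t$. Indeed, otherwise $V(s)$ would be bounded below by a positive multiple of
$s^{D+1}$ along these powers. So we may take $\alpha=(3t)^{D+1}$.
\end{proof}

\noindent
{\bf Remarks:}
\medskip

\noindent
1. The linear bound in Theorem \ref{T:main} is attained by $\mathbb Z^2$, and
$\mathbb Z^3$ shows that doubling alone is not enough. Taking
$w=\lceil\epsilon n\rceil$ in Theorem \ref{T:scale}, where $0<\epsilon\leq1$ and
$n\geq k/\epsilon$, places $\bd\Omega$ in $B(v,n+\lceil\epsilon n\rceil)$ with
$|\bd\Omega|\leq c\lambda^3k^{\delta-1}\epsilon^{1-\delta}n$. For fixed $\lambda$,
the constant $c$ given by the proof is polynomial in $h$.
\medskip

\noindent
2. Theorem \ref{T:main} cannot be reduced to the planar case by a quasi-isometry.
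For each $j$, replace the edges of $K_5$ by paths of length $2^j$, and glue one vertex
of the result to the vertex $2^j$ of a ray. This graph is doubling and has no $K_6$
minor. It has $k$-fat $K_5$ minors for all $k$, so it is not quasi-isometric to a
planar graph. Both properties persist when we attach it at one vertex to any
doubling planar graph.
\medskip

\noindent
3. The factor $48\mu(h)$ in the conclusion of Theorem \ref{T:area} must grow at
least linearly in $h$. Take $v$ followed by an infinite sequence of cliques on $q$
vertices, each completely joined to its predecessor. This graph has path-width
$2q-1$, so it has no $K_{2q+1}$ minor. For $n\geq1$ the annulus $A(v,n,w)$ is covered
by $w$ balls of radius $1$, and every domain containing $B(v,n)$ has at least $q$
boundary vertices. So the factor is at least $q/4$ when $h=2q+1$.
\medskip

\noindent
4. In the same theorem one cannot allow radii as large as $w/(h-3)$. Fix
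$n,q,l\geq1$ and take $M$ rays from $v$, otherwise disjoint. For $j=1,\dots,q$ add a
vertex $u_j$, joined to the point of each ray at distance $n+jl$ from $v$. Deleting
the $u_j$ leaves a tree, so there is no $K_{q+3}$ minor. The $q$ balls $B(u_j,l)$
cover $A(v,n,ql)$. Yet every domain containing $B(v,n)$ has at least $M$ boundary
vertices, and $M$ is arbitrary.

\section{Further comments}

Hendrey, Norin, Steiner and Turcotte \cite{HNST} conjectured that in finite graphs of
bounded degree Theorem \ref{T:induced} remains true for paths at any prescribed
distance from each other. Proposition \ref{P:menger}, with $Y$ the whole vertex set,
proves this for graphs with a fixed doubling constant. Theorem \ref{T:area} needs no
assumption on growth at all. Does it have an analogue for graphs of bounded degree that
exclude a fat minor?
\medskip

Albrechtsen and Davies \cite{AD} showed that excluding a fat minor does not imply being
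quasi-isometric to a graph with an excluded minor. We do not know whether it does for
doubling graphs, and our proof uses no such reduction. By Lemma \ref{L:cover}, a doubling
graph can be covered at any scale by sets for which disjointness implies large distance.
This suggests that the question is close to the corresponding one for induced minors in
graphs of bounded degree.
\medskip

Remarks 3 and 4 leave a gap of $\sqrt{\log h}$. Does Theorem \ref{T:area} hold with a
constant multiple of $h$ in place of $\mu(h)$?
\medskip

The cuts of Theorem \ref{T:main} show that the effective resistance across $A(v,n,n)$ is
at least a constant times $1/n$. They do not force recurrence, since there are transient
planar graphs of uniform polynomial growth \cite{EL1}.
\medskip

Finally, suppose that a doubling graph can be drawn in the plane with a bounded number
of crossings on each edge. Such a graph may contain arbitrarily fat copies of every
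$K_h$, so our argument does not apply. Does it still have cuts of linear size around its
balls?

\end{document}
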